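\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\hh}{\mathfrak h}
\newcommand{\fb}{\bar 5}

\begin{document}

\title{Unsuppressed baryon number violation by an SO(10) cosmic string}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Low energy scattering from the abelian string of $SO(10)\to SU(5)\times Z_2$ is solved for arbitrary static Higgs and transverse gauge fields in a core of radius $R$. The whole 16 of fermions is kept, together with the Majorana mass of the right-handed neutrino. For an open dense set of cores, the neutrino zero mode acquires a non-normalisable tail in the $\bar 5$ and becomes a threshold resonance. The quark to lepton cross-section per unit length at transverse momentum $k$ is then of order $1/k$, independent of the grand unified scale. The largest cross-section found previously for this string was of order $k^{-1}(kR)^{14/5}$. The leading power and its coefficient are obtained in every channel, including those between fermions of unequal flux. It is also shown that every core either binds a zero mode or turns particles into antiparticles with a cross-section of order $1/k$.
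\end{abstract}

\maketitle

\section{Introduction}

A grand unified phase transition can leave behind cosmic strings \cite{VS}, whose cores may contain fields that turn quarks into leptons. For monopoles such processes are not suppressed by the size of the core \cite{RC}. Whether this is also true of strings matters for the survival of a primordial baryon asymmetry.

The Aharonov-Bohm field of a string \cite{AB} amplifies the fermion wave function at the core, and so enhances catalysis \cite{BDM,AMW,Perkins}. In the models studied in these papers the cross-section per unit length reaches the unitarity scale $1/k$ only at special values of the flux: integer for a vector coupling and half-integer for a scalar coupling (see Sec.~4.7 of Ref.~\cite{HK}). Fewster and Kay showed that the amplification can also be increased by tuning the distribution of the flux \cite{FK}. It has recently been argued that a purely topological Aharonov-Bohm coupling gives no enhancement \cite{BGY}. The non-abelian strings of $SO(10)$ are treated in Ref.~\cite{Ma}.

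In a grand unified theory the fluxes are fixed. For the abelian string of $SO(10)\to SU(5)\times Z_2$ \cite{KLS} they are $1/10$ for the $10$ and $-3/10$ for the $\fb$. Davis and Jeannerot \cite{DJ} coupled one quark to one lepton through an azimuthal gauge field in a top-hat core of radius $R$. They found $k\sigma\sim(kR)^{14/5}$ in the $\fb$ and $k\sigma\sim(kR)^{18/5}$ in the $10$. Transitions between the two multiplets were left undetermined.

That calculation leaves out the right-handed neutrino $\nu^c$. This particle is superheavy, but it has a zero mode on the string \cite{JR} and so does not decouple. Here we keep it, and we assume no symmetry of the core. For a generic core we find that the cross-section between any two distinct light particles or antiparticles $a,b$ is
\begin{equation}
\sigma_{a\to b}=\frac{\sin^2(3\pi/10)}{k}\;n_an_b\,\Big[1+O\big((kR)^{1/5}\big)\Big].
\label{main}
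\end{equation}
The weights are
\begin{equation}
n_a=n_{\bar a}=\frac{|\beta_a|^2}{\beta^2}\times
\begin{cases}
1,&a\in\fb,\\[1mm]
\dfrac{\Gamma(7/10)^2}{\Gamma(11/10)^2}\Big(\dfrac{kR}{2}\Big)^{4/5},&a\in10,
\end{cases}
\qquad \beta^2=\sum_{a\in\fb}|\beta_a|^2,
\label{weights}
\end{equation}
where the $\beta_a$ are the fifteen non-zero coefficients in the tail of a single zero energy solution. The generic cores form an open dense set. This remains true if only the gauge field is varied and the Higgs field keeps either of the profiles of Ref.~\cite{DJ}. The powers of $kR$ in $k\sigma$ compare as follows.
\begin{center}
\begin{tabular}{lcc}
\hline
Channel & \quad Ref.~\cite{DJ}\quad & \quad Generic core\quad\\
\hline
$\fb\to\fb$, e.g.\ $d^c\to e$ & $14/5$ & $0$\\
$10\to\fb$, e.g.\ $u^c\to e$ & undetermined & $4/5$\\
$10\to10$, e.g.\ $u\to e^c$ & $18/5$ & $8/5$\\
\hline
\end{tabular}
\end{center}
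Thus catalysis is unsuppressed although neither the flux nor the core has been tuned. We also find the zero energy limit of the cross-sections for every core, generic or not.

Parts of the mechanism are known in other settings. The $\nu^c$ zero mode is destroyed when it mixes with the light neutrino at the electroweak transition \cite{DD}. Herzog and Lloyd-Jones describe a flow in which a fermion on a monodromy defect is absorbed by a bulk fermion and changes its boundary condition \cite{HL}; see also Ref.~\cite{Copetti} on chiral modes of such defects. In superconductors a Majorana mode causes resonant Andreev reflection \cite{LLN}. What we add is a proof that gauge fields in the $SO(10)$ string generically produce such a resonance, and the cross-sections that follow from it.

Section~\ref{sec-string} defines the string and Sec.~\ref{sec-scatt} solves the scattering problem. The elastic and inelastic cross-sections are obtained in Secs.~\ref{sec-el} and \ref{sec-inel}. Section~\ref{sec-second} checks the result by a second quantised argument. The five appendices contain the group theory, the details of the external and internal solutions, the low energy estimates, and the calculation for a top-hat core.

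\section{The string and its core}
\label{sec-string}

We take one family of left-handed fermions $\psi$ in the $16=1+10+\fb$, with the notation of Appendix~\ref{app-so10}. The string generator $\tau$ has the eigenvalues
\begin{equation}
\tau_1=\tfrac12,\qquad \tau_{10}=\tfrac1{10},\qquad \tau_{\fb}=-\tfrac3{10}.
\end{equation}
The string lies along the $z$ axis. We write $\zeta=x_1+ix_2=re^{i\theta}$ and $\bar\partial=\partial/\partial\bar\zeta$, and absorb the gauge coupling in $A$. We set $R=1$ except in final formulae.

The Higgs field gives the fermions a complex symmetric mass matrix $M$. Outside the core,
\begin{equation}
A=\tau\,d\theta,\qquad M=m\,e^{i\theta}\,\Pi\qquad(r>1),
\label{outside}
\end{equation}
where $\Pi$ projects on $\nu^c$ and $m>0$ is its Majorana mass. The other fifteen fermions are massless, and we call them light.

A \emph{core} is any choice of bounded, static, $z$-independent fields $A_1,A_2,M$ in the disc $r<1$. The $A_i$ may involve all 45 generators, and $A_0=A_z=0$. Cores are compared in the supremum norm. A \emph{gauge core with profile $f$} is one in which
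\begin{equation}
M=m\,f(r)\,e^{i\theta}\,\Pi
\label{gaugecore}
\end{equation}
for a given bounded function $f\ge0$. In such a core only the gauge field can violate baryon number. The two profiles of Ref.~\cite{DJ} are $f=r$ and the top-hat $f=0$. As in that paper, the core is a prescribed classical background.

\section{Scattering of fermions from the string}
\label{sec-scatt}

\subsection{The method}

We use the $R$-matrix method \cite{WE}. The light fields outside the core form the external problem. The light fields inside the core, together with $\nu^c$ on the whole plane, form the internal problem. The two are matched at $r=1$.

For $b\neq a$, the cross-section $\sigma_{a\to b}$ is the outgoing flux of $b$ per unit length of string, divided by the incident transverse current of $a$. There is no incident wave of type $b$, so this does not depend on how the elastic wave is split into incident and scattered parts.

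\subsection{The equations of motion}

Let $\nabla_\pm=(\partial_1-iA_1)\pm i(\partial_2-iA_2)$. The Weyl equation with a Majorana mass is
\begin{equation}
(\partial_t+\partial_z)\psi_\downarrow=\nabla_+\psi_\uparrow+M\psi_\uparrow^*,\qquad
(\partial_t-\partial_z)\psi_\uparrow=\nabla_-\psi_\downarrow-M\psi_\downarrow^* .
\end{equation}
With $\Omega=\omega t-p_zz$ we put
\begin{equation}
\psi_\uparrow=\sqrt{\omega-p_z}\,\big(ue^{-i\Omega}+\tilde u^*e^{i\Omega}\big),\qquad
\psi_\downarrow=i\sqrt{\omega+p_z}\,\big(ve^{-i\Omega}-\tilde v^*e^{i\Omega}\big).
\end{equation}
Here $u,v$ describe particles and $\tilde u,\tilde v$ antiparticles. For $U=(u,\tilde u)$, $V=(v,\tilde v)$ and $\Psi=(U,V)$ the equation becomes
\begin{equation}
H\Psi=k\Psi,\qquad
H=\begin{pmatrix}0&\cD^\dagger\\ \cD&0\end{pmatrix},\qquad
\cD=\begin{pmatrix}\nabla_+&M\\ M^*&\nabla_+^*\end{pmatrix},
\label{eom}
\end{equation}
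where $k=(\omega^2-p_z^2)^{1/2}$ and a star denotes complex conjugation. All angles of incidence are therefore covered at once. Both $\cD$ and $\cD^\dagger$ commute with the conjugation $\mathsf C(u,\tilde u)=(\tilde u^*,u^*)$.

\subsection{The external solution}

A channel $\mu=(a,j)$ consists of one of the 30 light particles and antiparticles and a half-odd integer $j$. For a particle we write
\begin{equation}
(u,v)=\frac1{\sqrt{2\pi r}}\big(F(r)e^{i(j-1/2)\theta},\;G(r)e^{i(j+1/2)\theta}\big).
\end{equation}
For an antiparticle we use the same form with $\theta\to-\theta$, and we set $\tau_{\bar a}=\tau_a$. In both cases, for $r>1$,
\begin{equation}
F'-\frac{j-\tau_a}{r}F=kG,\qquad -G'-\frac{j-\tau_a}{r}G=kF .
\end{equation}
Define $s=|j-\tau_a|$, and let $(y,w)=(F,-G)$ for $j>0$ and $(y,w)=(G,F)$ for $j<0$. Then every channel obeys
\begin{equation}
y'-\frac sr\,y=-kw,\qquad w'+\frac sr\,w=ky .
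\label{radial}
\end{equation}
At $k=0$ the solutions are $y\propto r^s$ and $w\propto r^{-s}$. The channels with $s<1$ are
\begin{equation}
\begin{array}{c|cccc}
s&1/5&2/5&3/5&4/5\\ \hline
\text{multiplet}&\fb&10&10&\fb\\
j&-1/2&1/2&-1/2&1/2
\end{array}
\label{channels}
\end{equation}
and the other values of $s$ exceed these by integers.

For $k>0$, Eq.~(\ref{radial}) has the solutions $(\mathsf J_s^-,\mathsf J_s^+)$ and $(\mathsf H_s^-,\mathsf H_s^+)$, where
\begin{equation}
\mathsf J_s^\pm=\sqrt{\pi kr/2}\;J_{s\pm1/2}(kr),\qquad
\mathsf H_s^\pm=\sqrt{\pi kr/2}\;H^{(1)}_{s\pm1/2}(kr).
\end{equation}
Their Wronskian is $\mathsf J^-\mathsf H^+-\mathsf J^+\mathsf H^-=-i$. Apart from an overall factor $\sqrt{2/k}$, an incident wave of species $a$ with unit current gives
\begin{equation}
(y,w)_\mu=\phi_\mu\,(\mathsf J_s^-,\mathsf J_s^+)+i\,t_\mu\,(\mathsf H_s^-,\mathsf H_s^+).
\label{ext}
\end{equation}
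The $\phi_\mu$ are phases in the channels of $a$ and vanish in all others. The first term is the Aharonov-Bohm wave, whose scattering matrix is $e^{i\pi\tau_a\,{\rm sgn}\,j}$. The solution $(\mathsf H^-,\mathsf H^+)$ carries outgoing flux 2, so
\begin{equation}
\sigma_{a\to b}=\frac4k\sum_j|t_{(b,j)}|^2\qquad(b\ne a).
\label{sigma}
\end{equation}

\subsection{The internal solution}

From now on $y$ and $w$ denote the sequences of channel amplitudes at $r=1$. Internal fields belong to the Sobolev space $W^{1,2}$. Their boundary values lie in the space $\hh$ with norm $\|y\|^2=\sum_\mu(1+s_\mu)|y_\mu|^2$. Brackets and adjoints of sequences refer to the unweighted scalar product. Integration by parts gives
\begin{equation}
\langle\Psi_1,H\Psi_2\rangle-\langle H\Psi_1,\Psi_2\rangle=\langle y_1,w_2\rangle-\langle w_1,y_2\rangle .
\label{green}
\end{equation}

Let $H_0$ be the internal operator with the boundary condition $y=0$. This condition is of Atiyah-Patodi-Singer type \cite{APS}, and it selects the zero energy solutions that decay outside the core. In Appendix~\ref{app-int} we show that $H_0$ is self-adjoint, with discrete spectrum in $(-m,m)$. Its kernel is $Z=Z_+\oplus Z_-$, where $Z_+=\ker\cD$ has spin up and $Z_-=\ker\cD^\dagger$ has spin down. We also show there that, for every core,
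\begin{equation}
\dim Z_+-\dim Z_-=1 .
\label{index}
\end{equation}

Let $\gamma:Z\to\hh$ assign to each zero energy solution its boundary value $w$. Given $y\in\hh$, let $Ey$ be the field with no $\nu^c$ component that is harmonic in the disc and has boundary values $(y,0)$. For small $k\ne0$, the unique internal solution with the prescribed $y$ is
\begin{equation}
\Psi=Ey-(H_0-k)^{-1}(H-k)Ey .
\end{equation}
As a map from $L^2$ to $W^{1,2}$, the resolvent equals $-P_Z/k$ plus a term analytic at $k=0$, where $P_Z$ projects on $Z$. Equation (\ref{green}) gives $P_ZHEy=-\gamma^\dagger y$. Hence
\begin{equation}
w=\cR(k)\,y,\qquad \cR(k)=-\frac{\gamma\gamma^\dagger}{k}+\cR_0(k),
\label{Rmatrix}
\end{equation}
where $\cR_0$ is bounded on $\hh$ and analytic near $k=0$.

The substitution $V\to-V$ reverses the sign of $k$. With $\varepsilon={\rm sgn}\,j$, it sends $y\to\varepsilon y$ and $w\to-\varepsilon w$. Thus $\cR(-k)\varepsilon=-\varepsilon\cR(k)$, and in particular
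\begin{equation}
\cR_0(0)\,\varepsilon=-\varepsilon\,\cR_0(0).
\label{odd}
\end{equation}

\subsection{Matching at the core}

Define diagonal operators $L$ and $p$ by the values at $r=1$ of
\begin{equation}
L_s=\mathsf H_s^-/\mathsf H_s^+,\qquad p_s=1/(i\mathsf H_s^+).
\end{equation}
By the Wronskian relation, Eq.~(\ref{ext}) is equivalent to
\begin{equation}
y=Lw+p\phi,\qquad t=p\,(w-\mathsf J^+\phi).
\label{match}
\end{equation}
Appendix~\ref{app-ext} gives $\|L\|=O(k^{2/5})$, so $Q=(1-\cR_0L)^{-1}$ exists for small $k$.

Put $c=\gamma^\dagger y/k$. Equations (\ref{Rmatrix}) and (\ref{match}) give $w=Q\cR_0p\phi-Q\gamma c$. Substituting this in the definition of $c$ leaves a finite linear system on $Z$,
\begin{equation}
\Delta\,c=\gamma^\dagger(1+LQ\cR_0)\,p\phi,\qquad \Delta=k+\gamma^\dagger LQ\gamma .
\end{equation}

\subsection{The scattering amplitude}

The matrix $\Delta$ is invertible for all small $k>0$ (Appendix~\ref{app-est}). The matching problem therefore has a unique solution,
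\begin{equation}
t=pQ\cR_0p\phi-pQ\gamma\,\Delta^{-1}\gamma^\dagger(1+LQ\cR_0)p\phi-p\,\mathsf J^+\phi .
\label{exact}
\end{equation}
This formula is exact. The first term is direct scattering and the second passes through the zero energy solutions. The third is purely elastic.

Let $\gamma_1$ and $\gamma_2$ be the parts of $\gamma$ in the channels with $s_1=1/5$ and $s_2=2/5$. Only in these channels does the tail $w\propto r^{-s}$ fail to be square integrable. The normalisable zero modes of the string thus form the space $Z_0=\ker\gamma_1\cap\ker\gamma_2$, and the other elements of $Z$ are threshold resonances. By Eq.~(\ref{channels}), $\gamma_1$ vanishes on $Z_-$ and $\gamma_2$ vanishes on $Z_+$.

Let $P_1$ and $P_2$ be the orthogonal projectors on the ranges of $\gamma_1$ and $\gamma_2$. In Appendix~\ref{app-est} we show that, for every core,
\begin{equation}
\lim_{k\to0}t=-\Big(\frac{P_1}{\lambda_1}+\frac{P_2}{\lambda_2}\Big)\phi,\qquad
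\lambda_l=i+\tan\pi s_l .
\label{limit}
\end{equation}
Each species has exactly one channel with $s<1/2$, namely $s=\frac12-|\tau_a|$. We can therefore regard $P=P_1\oplus P_2$ as a $30\times30$ matrix $P_{ba}$.

\section{The elastic cross-section}
\label{sec-el}

Let $\rho_a=P_{aa}$. In the channel with $s<1/2$, Eq.~(\ref{limit}) multiplies the Aharonov-Bohm matrix element $e^{i\pi|\tau_a|}$ by $1-2i\rho_a/\lambda_l$. Since $1-2i/\lambda_l=-e^{2\pi is_l}=e^{-2\pi i|\tau_a|}$, that element becomes
\begin{equation}
(1-\rho_a)\,e^{i\pi|\tau_a|}+\rho_a\,e^{-i\pi|\tau_a|}.
\end{equation}
The other partial waves are unchanged. At a scattering angle $\vartheta\neq0$ the partial wave sum is geometric, and its modulus is
\begin{equation}
2|\sin\pi\tau_a|\;\frac{|1-\rho_a+\rho_ae^{i\vartheta}|}{|1-e^{i\vartheta}|}.
\end{equation}
Squaring and dividing by $2\pi k$ gives
\begin{equation}
\lim_{k\to0}\,k\frac{d\sigma_{a\to a}}{d\vartheta}
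=\frac{\sin^2\pi\tau_a}{2\pi}\left[\frac1{\sin^2(\vartheta/2)}-4\rho_a(1-\rho_a)\right].
\label{elastic}
\end{equation}
The first term is the Aharonov-Bohm cross-section. The second is an isotropic deficit, which does not depend on the size of the core.

\section{The inelastic cross-section}
\label{sec-inel}

\subsection{An arbitrary core}

We have $|\lambda_l|^{-1}=\cos\pi s_l=|\sin\pi\tau_a|$. Equations (\ref{sigma}) and (\ref{limit}) therefore give
\begin{equation}
\lim_{k\to0}k\,\sigma_{a\to b}=4\sin^2(\pi\tau_a)\,|P_{ba}|^2\qquad(b\neq a).
\label{allcores}
\end{equation}
Since $P^2=P$, the sum over $b\neq a$ is $4\sin^2(\pi\tau_a)\rho_a(1-\rho_a)$. This is exactly the flux missing from Eq.~(\ref{elastic}).

Suppose that the string has no normalisable zero mode. Then Eq.~(\ref{index}) reads ${\rm rank}\,P_1-{\rm rank}\,P_2=1$, so one of the two projectors, say $P_l$, has odd rank. Let $N$ equal $+1$ on particles and $-1$ on antiparticles. The conjugation $\mathsf C$ commutes with $P_l$ and anticommutes with $N$. On the range of $P_l$, the spectrum of $P_lNP_l$ is thus symmetric about zero, and it contains zero because the dimension is odd.

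If $e$ is a unit null vector in this range, then $(1-P_l)NP_l\,e=Ne$ also has unit length. In the Hilbert-Schmidt norm it follows that
\begin{equation}
8\sum_{a,b}|(P_l)_{\bar ba}|^2=\|[N,P_l]\|^2=2\,\|(1-P_l)NP_l\|^2\ge2,
\end{equation}
where $a$ and $b$ run over particles. We conclude that \emph{every core either binds a normalisable zero mode or satisfies}
\begin{equation}
\lim_{k\to0}\,k\sum_{a,b}\sigma_{a\to\bar b}\;\ge\;\sin^2\frac{\pi}{10}.
\label{dichotomy}
\end{equation}

\subsection{Regular cores}

Call a core \emph{regular} if $Z_-=0$. This means that $\cD$ is onto, which is an open condition. By Eq.~(\ref{index}), $Z$ is then spanned by one vector $U=(\psi_0,\psi_0^*)$, where
\begin{equation}
\nabla_+\psi_0+M\psi_0^*=0 .
\label{zeromode}
\end{equation}
Outside the core the light components of $\psi_0$ are
\begin{equation}
\psi_{0,a}=\beta_a\,r^{-1-\tau_a}e^{-i\theta}+O(r^{-2-\tau_a}).
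\label{tail}
\end{equation}
They fall as $r^{-11/10}$ in the $10$, but only as $r^{-7/10}$ in the $\fb$. We normalise $\psi_0$ by $\int|\psi_0|^2d^2x=2\pi$, leaving out the $r^{-7/10}$ terms for $r>1$. We set $\beta_{\bar a}=\beta_a^*$ and define the partial widths
\begin{equation}
g_a=\frac{\pi|\beta_a|^2}{\Gamma(1+\tau_a)^2}\Big(\frac{kR}2\Big)^{1+2\tau_a},\qquad
g=\sum_{a\in\fb}g_a .
\label{widths}
\end{equation}
The sum runs over the five particles, as in Eq.~(\ref{weights}).

In Appendix~\ref{app-est} we deduce from Eq.~(\ref{exact}) that, for $b\ne a$,
\begin{equation}
\sqrt{k\sigma_{a\to b}}=\frac{\sqrt{g_ag_b}}{\big|kR+(i+\tan\frac\pi5)\,g\big|}\Big[1+O\big((kR)^{1/5}\big)\Big]+\mathcal E_{ab}.
\label{BW}
\end{equation}
Here $\mathcal E_{ab}=O((kR)^{2/5})$, and both estimates are uniform in a neighbourhood of any regular core. For a fixed core with $\beta\ne0$, the remainder $\mathcal E_{ab}$ is $O((kR)^{3/5})$ if one of $a,b$ belongs to the $10$ or its conjugate, and $O(kR)$ if both do.

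Call a core \emph{generic} if it is regular and no $\beta_a$ vanishes. Then $g\propto(kR)^{2/5}$ dominates $kR$ in the denominator, and $g_a/g$ is the weight $n_a$ of Eq.~(\ref{weights}). The leading term of Eq.~(\ref{BW}) is of order $1$, $(kR)^{2/5}$ or $(kR)^{4/5}$ in the three types of channel. In each case it dominates the remainder by at least a factor of order $(kR)^{-1/5}$. This proves Eq.~(\ref{main}).

The five weights in the $\fb$ add up to one. For every regular core with $\beta\neq0$ we thus have the sum rule
\begin{equation}
\lim_{k\to0}\,k\sum_{a,b\in\fb}\sigma_{a\to\bar b}=\sin^2\frac{3\pi}{10}=\frac{3+\sqrt5}{8},
\label{sumrule}
\end{equation}
which contains no parameter of the core. The strength of the mixing only fixes the energy below which the limit is reached. By Eq.~(\ref{BW}) the condition is $g\gg kR$, or
\begin{equation}
kR\ll\beta^{10/3}.
\end{equation}
For $k\sim1$ TeV and $R^{-1}\sim10^{15}$ GeV this holds when $\beta\gg3\times10^{-4}$.

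If instead $\beta=0$, the zero mode remains bound. Equation (\ref{BW}) then gives $k\sigma_{a\to b}\simeq g_ag_b/(kR)^2\propto(kR)^{2/5}$ for $a,b\in10$, provided that $\beta_a\beta_b\ne0$.

\subsection{Two solvable gauge cores}

We must still show that generic cores exist. Multiplication by a two-form $\alpha\in\Lambda^2\mathbb C^5$ is a complexified generator of $SO(10)$ which maps $1\to10\to\fb$ (Appendix~\ref{app-so10}). Since $A_1+iA_2$ can be any complexified generator, we may choose in the disc
\begin{equation}
\nabla_+=2\bar\partial-(\alpha+e^{i\theta}\alpha')\wedge ,
\label{ex1}
\end{equation}
with constant two-forms $\alpha,\alpha'$. This is the sum of a potential with constant Cartesian components and one with constant polar components. We take $M$ from Eq.~(\ref{gaugecore}).

The operator $\cD$ is triangular in $1,10,\fb$. Its diagonal blocks are onto by Appendix~\ref{app-int}, so the core is regular. Up to normalisation, the first two components of $\psi_0$ in the disc are
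\begin{equation}
\psi_1=h(r)=e^{-m\int_0^rf},\qquad
\psi_{10}=\alpha\,\frac{e^{-i\theta}}r\int_0^rxh(x)\,dx-\alpha'\int_r^1h(x)\,dx .
\end{equation}
The last component obeys $2\bar\partial\psi_{\fb}=(\alpha+e^{i\theta}\alpha')\wedge\psi_{10}$. The coefficient of $e^{-i\theta}$ in $\psi_{\fb}$ at $r=1$ is the integral, with measure $r\,dr$, of the angular average of the right-hand side. Therefore
\begin{align}
\beta_{10}&=\alpha\int_0^1rh\,dr,\nonumber\\
\beta_{\fb}&=\alpha\wedge\alpha'\int_0^1\Big(r-\frac32r^2\Big)h\,dr
=\frac m2\,\alpha\wedge\alpha'\int_0^1r^2(1-r)fh\,dr ,
\label{beta1}
\end{align}
where we have integrated by parts and used $h'=-mfh$. The last integral is positive unless $f=0$ almost everywhere. For almost all $\alpha,\alpha'$, no component of $\alpha$ or of $\alpha\wedge\alpha'$ vanishes, and the core is then generic.

As an illustration, take $f=r$, $\alpha\propto e_{15}$ and $\alpha'\propto\cos\chi\,e_{24}+\sin\chi\,e_{23}$. The tail in the $\fb$ is a mixture of $d^c$ and the electron with angle $\chi$. For any non-zero amplitudes of the two fields, Eq.~(\ref{BW}) gives
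\begin{equation}
\lim_{k\to0}k\,\sigma_{d^c\to e}=\frac{3+\sqrt5}{32}\,\sin^22\chi .
\end{equation}

For the top-hat profile $f=0$ we use instead the constant potential
\begin{equation}
\nabla_+=2\bar\partial-2\epsilon\,\big(\tau+\tfrac25\,\alpha\wedge\big),
\label{ex2}
\end{equation}
with $\epsilon$ small and real. In Appendix~\ref{app-top} we find, again up to normalisation,
\begin{equation}
\beta_{10}=\frac25\,\epsilon\,\alpha+O(\epsilon^2),\qquad
\beta_{\fb}=-\frac{m\,\epsilon^3}{25(1+m)}\,\alpha\wedge\alpha+O(\epsilon^4).
\label{beta2}
\end{equation}
For almost every $\alpha$, this core is generic when $\epsilon\ne0$ is small enough. There is thus a generic gauge core for every profile.

\subsection{Generic cores are open and dense}

Fix a generic core, with tail coefficients $\beta_a^0$. For an internal spin-up field $\psi$ with $y=0$, let $\beta_a(\psi)$ be the coefficient of $e^{-i\theta}$ in $\psi_a$ at $r=1$. For each of the fifteen particles consider the real-linear map
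\begin{equation}
T_a\psi=\Big(\nabla_+\psi+M\psi^*,\;{\rm Re}\,[\beta_a^{0*}\beta_a(\psi)]\Big)\in L^2\oplus\mathbb R .
\end{equation}
All the $T_a$ are invertible at the chosen core. Conversely, if they are all invertible at some core, then $\cD$ is onto and no $\beta_a$ vanishes on its kernel, so that core is generic. Invertibility is an open condition, and hence the generic cores form an open set.

Now join the chosen core to any other by a straight line with parameter $x$. Along it $T_a(x)=T_a+xK$, where $K$ is compact by Rellich's theorem. This fails to be invertible only if $-1/x$ is an eigenvalue of the compact operator $T_a^{-1}K$. So all cores on the line are generic, except at isolated values of $x$.

It follows that \emph{the generic cores are open and dense in any affine family that contains one of them}. By the examples above, this applies to the family of all cores and to the gauge cores with any given profile. It also applies if the gauge potential is required to be smooth on the whole plane. Indeed, since $W^{1,2}\subset L^4$, the maps $T_a$ depend continuously on the core in the $L^4$ norm, and so the examples can be smoothed.

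A gauge core containing only the string field and $SU(5)$ fields, such as $X$ and $Y$, does not couple $\nu^c$ to the light fermions. All its $\beta_a$ vanish. The cross-sections of Ref.~\cite{DJ} describe cores of this exceptional kind, and are not in conflict with Eq.~(\ref{main}).

\section{A second quantised check}
\label{sec-second}

The following argument is not part of the proof, but it explains the result and checks the coefficient $\lambda_1$. Treat the zero mode as a discrete level at zero energy, weakly coupled to the Aharonov-Bohm continuum.

The zero mode has spin up, so it couples to the spin-down component of a light wave. At the core that component has the amplification factor $\mathcal A_a\sim(kR)^{\tau_a}$, which is large only for the negative flux of the $\fb$. The density of states is proportional to $k$. The golden rule then gives widths $g_a\propto k\mathcal A_a^2$, as in Eq.~(\ref{widths}).

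The self-energy of the level due to the $\fb$ is
\begin{equation}
\Sigma(k)=\frac1\pi\int_{-\infty}^\infty\frac{g(|k'|)\,dk'}{k-k'+i0}=-\Big(i+\tan\frac\pi5\Big)g(k),
\end{equation}
where we used the principal value integral $\int_0^\infty x^{2s}(x^2-1)^{-1}dx=\frac\pi2\tan\pi s$. The resummed propagator $1/(k-\Sigma)$ has exactly the denominator of Eq.~(\ref{BW}). The expansion parameter $g/k\sim\beta^2\mathcal A_{\fb}^2$ diverges at low energy. This is why the first order rule $\sigma\sim\mathcal A^4\sigma_{\rm geom}$ of Refs.~\cite{Perkins,DJ} does not capture the effect.

\section{Conclusion}

The fluxes of the abelian $SO(10)$ string do not force catalysis to be small. An index protects the zero energy solution of the right-handed neutrino, and the flux of the $\fb$ is opposite in sign to that of $\nu^c$. A generic core therefore turns the zero mode into a threshold resonance. Down antiquarks, leptons and their antiparticles are then interconverted with the unsuppressed cross-sections (\ref{main}). The channels involving the $10$ carry the factors $(kR)^{4/5}$ and $(kR)^{8/5}$. For gauge cores the result applies to each of three families separately, in the basis where the Majorana mass matrix is diagonal.

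These results concern one-particle scattering in a prescribed background. We have not determined which cores solve the bosonic field equations, and the $SU(5)$-symmetric core gives no conversion of this kind. The colour and electric charge lost by the fermion go into the core fields, whose response is neglected. Below the electroweak scale, the fermion masses and the $Z$ flux around the string \cite{DD} must also be included. Subject to these limits, the size of the grand unified scale is not by itself a reason to neglect the washout of a baryon or lepton asymmetry by these strings.

\appendix

\section{SO(10) notation}
\label{app-so10}

We realise the 16 as $\Lambda^0\oplus\Lambda^2\oplus\Lambda^4$ of $\mathbb C^5$, and write $e_{ij}=e_i\wedge e_j$ and so on. The indices $1,2,3$ are colours and $4,5$ are weak indices. The $e_i$ have electric charges $(-\frac13,-\frac13,-\frac13,1,0)$.

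The singlet $\Lambda^0$ is $\nu^c$. The $10=\Lambda^2$ contains $u^c$, $u$, $d$ and $e^c$. In the $\fb=\Lambda^4$, the neutrino is $e_{1234}$, the electron is $e_{1235}$, and the three forms lacking a colour index are $d^c$.

On $\Lambda^n$ the string generator is $\tau=\frac12-\frac n5$. The complexified Lie algebra is spanned by $\tau$, the 24 generators of $SU(5)$, the ten operators $e_{ij}\wedge$ and their adjoints. The last twenty correspond to the gauge bosons $X'$, $Y'$, $X_s$ and $W_R$.

\section{The external solution}
\label{app-ext}

Put $q_s=\sqrt\pi\,(k/2)^s/\Gamma(s+\frac12)$. For non-integer $\nu>0$ we have \cite{Watson}
\begin{equation}
H^{(1)}_\nu(k)=-\frac i\pi\Gamma(\nu)\Big(\frac2k\Big)^\nu\big[1+O(k^{2\nu})+O(k^2)\big],\qquad
H^{(1)}_{-\nu}=e^{i\pi\nu}H^{(1)}_\nu .
\end{equation}
With $\Gamma(\frac12-s)\Gamma(\frac12+s)=\pi/\cos\pi s$, these give $p_s=q_s[1+O(k)]$ for $s<1$, and
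\begin{align}
L_{s_l}&=\lambda_l\,q_{s_l}^2+O(k)\qquad(l=1,2),\label{Llow}\\
L_s&=\frac k{2s-1}\big[1+O(k^{1/5})\big]\label{Lhigh}
\end{align}
for $s=\frac35,\frac45$. For $s>1$ the Bessel recurrence relation gives
\begin{equation}
L_s^{-1}=\frac{2s-1}k-L_{s-1},\qquad p_s=L_s\,p_{s-1}.
\end{equation}
By induction, for small $k$ all $|L_s|\le1$, and Eq.~(\ref{Lhigh}) holds uniformly for all $s>\frac12$. Hence $\|L\|=O(k^{2/5})$ on $\hh$.

Each step $s\to s+1$ reduces $p_s$ by a factor $O(k/s)$. On the channels of species $a$, the operator $p$ therefore maps bounded sequences into $\hh$ with norm $O(\delta_a)$, where
\begin{equation}
\delta_a=k^{1/5}\ \text{ for the }\fb,\qquad \delta_a=k^{2/5}\ \text{ for the }10 .
\end{equation}
Finally, $|J_\nu(k)|\le(k/2)^\nu/\Gamma(\nu+1)$ shows that the last term of Eq.~(\ref{exact}) is $O(k^{7/5})$.

\section{The internal solution}
\label{app-int}

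First take a gauge core with any profile $f$ and with $A=0$ in the disc. The light fields and $\nu^c$ then decouple.

For a light particle, $y=0$ says that on the unit circle $u$ has only negative Fourier modes and $v$ has only positive ones. On such $u$ the operator $2\bar\partial$ is injective, because a holomorphic function in the disc has no negative modes. Its inverse is the Cauchy transform, with kernel $[2\pi(\zeta-\zeta')]^{-1}$. This maps $L^2$ of the disc to functions that are locally $W^{1,2}$ in the plane, and are holomorphic and decaying outside the disc. In the same way, the inverse of $-2\partial/\partial\zeta$ on $v$ is given by the adjoint kernel. Antiparticles follow by conjugation. The light part of $H_0$ is thus self-adjoint and has a compact inverse.

The $\nu^c$ part is the free Dirac operator on the plane plus a bounded Hermitian potential, so it is self-adjoint on $W^{1,2}$. Outside the core $A$ is flat and $M$ is covariantly constant, so $H^2$ is minus the covariant Laplacian plus $m^2$. Hence $\|H\Psi\|\ge m\|\Psi\|$ for fields supported there. A cut-off argument and Rellich's theorem then exclude essential spectrum from $(-m,m)$.

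We now count the zero modes, recovering the result of Ref.~\cite{JR}. By $\mathsf C$ symmetry it is enough to count, over the reals, the solutions of $\nabla_+\psi_\uparrow+M\psi_\uparrow^*=0$ and $\nabla_-\psi_\downarrow-M\psi_\downarrow^*=0$. Set $f=1$ for $r>1$ and $\varrho=\max(1,r)^{1/2}$, and expand
\begin{equation}
\psi_\uparrow=\frac1\varrho\sum_nc_n(r)e^{in\theta},\qquad
\psi_\downarrow=\frac\varrho r\sum_nd_n(r)e^{i(n+1)\theta}.
\end{equation}
The equations become
\begin{equation}
c_n'=\frac nr\,c_n-mf\,c_{-n}^*,\qquad d_n'=-\frac nr\,d_n+mf\,d_{-n}^* ,
\label{JRmodes}
\end{equation}
and therefore
\begin{equation}
(c_nc_{-n})'=-mf\big(|c_n|^2+|c_{-n}|^2\big),\qquad
(d_nd_{-n})'=mf\big(|d_n|^2+|d_{-n}|^2\big).
\end{equation}
The solutions are continuous by elliptic regularity. All these products except $c_0^2$ thus vanish at the origin, and normalisability makes them vanish at infinity. Integration shows that every coefficient except $c_0$ is zero for $r>1$, and hence everywhere by Eq.~(\ref{JRmodes}). The imaginary part of $c_0$ grows exponentially, while its real part is proportional to $e^{-m\int_0^rf}$. So $\dim Z_+=1$ and $Z_-=0$.

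Any other core changes $\cD$ by a bounded matrix supported in the disc. This is a compact map from $W^{1,2}$ to $L^2$, and the corresponding change in $H_0$ is bounded and Hermitian. Such a perturbation preserves self-adjointness, the domain, the essential spectrum and the index \cite{Kato}. This proves Eq.~(\ref{index}).

\section{The low energy estimates}
\label{app-est}

Since $Q=1+Q\cR_0L$, we have
\begin{equation}
Q\gamma=\gamma+Q\cR_0L\gamma,\qquad
\Delta=k+\gamma^\dagger L\gamma+\gamma^\dagger LQ\cR_0L\gamma ,
\label{split}
\end{equation}
and $Q\cR_0$ is bounded as $k\to0$.

\subsection{An arbitrary core}

Split $Z$ orthogonally as $Z_1\oplus Z_2\oplus Z_0$, where $Z_l=(\ker\gamma_l)^\perp$. Note that $Z_1\subset Z_+$ and $Z_2\subset Z_-$. Let $\Theta$ act on the three summands as $q_{1/5}^{-1}$, $q_{2/5}^{-1}$ and $k^{-1/2}$.

By Eqs.~(\ref{Llow}) and (\ref{Lhigh}), both $L\gamma\Theta$ and $L^*\gamma\Theta$ are $O(k^{1/5})$ as maps into $\hh$. The last term of $\Delta$ thus contributes $O(k^{2/5})$ to $\Theta\Delta\Theta$. The terms of order $k$ survive only on $Z_0$. Consequently
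\begin{equation}
\Theta\Delta\Theta\;\to\;\lambda_1\gamma_1^\dagger\gamma_1\;\oplus\;\lambda_2\gamma_2^\dagger\gamma_2\;\oplus\;
\Big(1+\sum_{s_\mu>1/2}\frac{\gamma_\mu^\dagger\gamma_\mu}{2s_\mu-1}\Big),
\end{equation}
where each block is compressed to its own summand. All three blocks are invertible, so $\Delta$ is invertible for small $k$.

For $s>\frac12$ we have $p_sk^{-1/2}=O(k^{1/10})$. Also $pQ\cR_0L\gamma\Theta=O(k^{2/5})$. Hence $pQ\gamma\Theta$ tends to $\gamma_1$ on $Z_1$, to $\gamma_2$ on $Z_2$ and to zero on $Z_0$. The same estimates show that
\begin{equation}
\Theta\gamma^\dagger(1+LQ\cR_0)p\phi\to(\gamma_1^\dagger\phi,\;\gamma_2^\dagger\phi,\;0).
\end{equation}
The first and third terms of Eq.~(\ref{exact}) tend to zero. In the second we insert $\Delta^{-1}=\Theta(\Theta\Delta\Theta)^{-1}\Theta$ and use $\gamma_l(\gamma_l^\dagger\gamma_l)^{-1}\gamma_l^\dagger=P_l$. The result is Eq.~(\ref{limit}).

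\subsection{A regular core}

Near a regular core, zero is a simple isolated eigenvalue of $H_0$. Its eigenvector and the analytic part of the resolvent depend continuously on the core. The constants below are therefore locally uniform.

Let $2\pi\mathcal N$ be the squared norm of $\psi_0$ in the internal region. Then $\gamma$ is a single vector, supported on the channels with $j<0$. Equation (\ref{tail}) and the normalisation of $\psi_0$ give
\begin{equation}
\gamma_{(a,-1/2)}=\frac{\beta_a}{\sqrt{2\mathcal N}},\qquad
1+\sum_{s_\mu>1/2}\frac{|\gamma_\mu|^2}{2s_\mu-1}=\frac1{\mathcal N}.
\end{equation}

Put $d=k+g$, where $g=\beta^2q_{1/5}^2$. Since ${\rm Re}\,\lambda_1>0$, the ratio $|k+\lambda_1g|/d$ is bounded above and away from zero. Moreover
\begin{equation}
\|L\gamma\|=O(k^{2/5}\beta+k)=O(k^{1/5}d^{1/2}).
\end{equation}
The last term of $\Delta$ in Eq.~(\ref{split}) is thus $O(k^{2/5}d)$. Equations (\ref{Llow}) and (\ref{Lhigh}) now give
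\begin{equation}
\mathcal N\Delta=(k+\lambda_1g)\big[1+O(k^{1/5})\big].
\end{equation}

On the channels of species $b$, the vector $pQ\gamma$ consists of one entry of modulus $\sqrt{g_b/2\mathcal N}$, at $j=-\frac12$, and a remainder of norm $O(\delta_bk^{1/5}d^{1/2})$. This bound covers $pQ\cR_0L\gamma$. It also covers the higher partial waves of $p\gamma$ and the difference $p_s-q_s$, which are $O(k\delta_b)$. Likewise the number $\gamma^\dagger(1+LQ\cR_0)p\phi$ has modulus $\sqrt{g_a/2\mathcal N}+O(\delta_ak^{1/5}d^{1/2})$.

The direct term $pQ\cR_0p\phi$ has norm $D_{ab}=O(\delta_a\delta_b)$ on the channels of $b$. If both species belong to the $10$ or its conjugate, this improves to $O(k)$. To see this, note that the only larger contribution could come from two channels with $s=\frac25$, both of which have $j>0$. But $Q\cR_0=\cR_0(0)+O(k^{2/5})$, and $\cR_0(0)$ vanishes between such channels by Eq.~(\ref{odd}).

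Substituting these estimates in Eqs.~(\ref{exact}) and (\ref{sigma}), we obtain Eq.~(\ref{BW}) with
\begin{equation}
\mathcal E_{ab}=O\Big(D_{ab}+k^{1/5}d^{-1/2}\big(\delta_a\sqrt{g_b}+\delta_b\sqrt{g_a}\big)+k^{2/5}\delta_a\delta_b\Big).
\end{equation}
Every $g_a$ is $O(d)$, so this is always $O(k^{2/5})$. For fixed $\beta\neq0$, $d$ is of order $k^{2/5}$, while $g_a=O(k^{6/5})$ in the $10$. The bound is then $O(k^{3/5})$ for mixed channels and $O(k)$ within the $10$, as stated.

\section{The top-hat core}
\label{app-top}

At $\epsilon=0$ the core (\ref{ex2}) is regular by Appendix~\ref{app-int}, and $\psi_0$ is constant in the disc. It stays regular for small $\epsilon$, and $\psi_0$ changes by $O(\epsilon)$ in $W^{1,2}$.

Since $\tau+\frac25\alpha\wedge=e^{\alpha\wedge}\tau e^{-\alpha\wedge}$, the solutions in the disc are
\begin{equation}
\psi=e^{\alpha\wedge}\,e^{\epsilon\tau\bar\zeta}\,\varphi(\zeta),
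\end{equation}
with $\varphi=(\varphi_1,\varphi_{10},\varphi_{\fb})$ holomorphic. On the unit circle $\bar\zeta=1/\zeta$. With $\eta=e^{2\epsilon/(5\zeta)}$, the light components there are
\begin{align}
\psi_{10}&=e^{\epsilon/(10\zeta)}\big[\varphi_{10}+\alpha\,\eta\varphi_1\big],\nonumber\\
\psi_{\fb}&=e^{-3\epsilon/(10\zeta)}\big[\varphi_{\fb}+\eta\,\alpha\wedge\varphi_{10}+\tfrac12\alpha\wedge\alpha\,\eta^2\varphi_1\big].
\end{align}
They must contain only negative powers of $\zeta$. Multiplication by $e^{{\rm const}/\zeta}$ preserves this property, and on such series it preserves the residue, that is, the coefficient of $1/\zeta$. Hence $\varphi_{10}=-\alpha\,[\eta\varphi_1]_+$, where $[\;]_+$ keeps the non-negative powers. For the same reason, ${\rm res}(\eta[\xi]_+)={\rm res}(\eta\xi)-{\rm res}\,\xi$ for any series $\xi$. Using ${\rm res}\,\varphi_1=0$, we find
\begin{equation}
\beta_{10}=\alpha\;{\rm res}(\eta\varphi_1),\qquad
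\beta_{\fb}=-\tfrac12\,\alpha\wedge\alpha\;{\rm res}\big[(\eta-1)^2\varphi_1\big].
\end{equation}
Normalise so that $\varphi_1=1+O(\epsilon)$. The two residues are then $\frac25\epsilon+O(\epsilon^2)$ and $\frac4{25}\epsilon^2\varphi_1'(0)+O(\epsilon^4)$.

It remains to find $\varphi_1'(0)$. On the circle $\psi_1=e^{\epsilon/(2\zeta)}\varphi_1$, so
\begin{equation}
c_{-1}(1)=\tfrac12\epsilon+O(\epsilon^2),\qquad c_1(1)=\varphi_1'(0)+O(\epsilon^2).
\end{equation}
For $r>1$, the decaying solution of Eq.~(\ref{JRmodes}) is
\begin{equation}
(c_1,c_{-1}^*)\propto e^{-mr}\Big(1,\;1+\frac1{mr}\Big).
\end{equation}
Matching gives $\varphi_1'(0)=m\epsilon/[2(1+m)]+O(\epsilon^2)$, and Eq.~(\ref{beta2}) follows.

\begin{thebibliography}{99}

\bibitem{VS} A. Vilenkin and E. P. S. Shellard, \emph{Cosmic Strings and Other Topological Defects} (Cambridge University Press, 1994).

\bibitem{RC} V. A. Rubakov, Nucl. Phys. B {\bf 203}, 311 (1982); C. G. Callan, Phys. Rev. D {\bf 25}, 2141 (1982).

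\bibitem{AB} Y. Aharonov and D. Bohm, Phys. Rev. {\bf 115}, 485 (1959); M. G. Alford and F. Wilczek, Phys. Rev. Lett. {\bf 62}, 1071 (1989).

\bibitem{BDM} R. H. Brandenberger, A.-C. Davis and A. M. Matheson, Nucl. Phys. B {\bf 307}, 909 (1988).

\bibitem{AMW} M. G. Alford, J. March-Russell and F. Wilczek, Nucl. Phys. B {\bf 328}, 140 (1989).

\bibitem{Perkins} W. B. Perkins, L. Perivolaropoulos, A.-C. Davis, R. H. Brandenberger and A. Matheson, Nucl. Phys. B {\bf 353}, 237 (1991).

\bibitem{HK} M. B. Hindmarsh and T. W. B. Kibble, Rep. Prog. Phys. {\bf 58}, 477 (1995).

\bibitem{FK} C. J. Fewster and B. S. Kay, ``Model dependence of baryon decay enhancement by cosmic strings,'' arXiv:hep-ph/9209297.

\bibitem{BGY} T. D. Brennan, J. S. Grewal and E. Y. Yang, ``Revisiting scattering enhancement from the Aharonov-Bohm effect,'' arXiv:2411.10526.

\bibitem{Ma} C.-P. Ma, Phys. Rev. D {\bf 48}, 530 (1993); M. Bucher and A. Goldhaber, Phys. Rev. D {\bf 49}, 4167 (1994).

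\bibitem{KLS} T. W. B. Kibble, G. Lazarides and Q. Shafi, Phys. Lett. B {\bf 113}, 237 (1982).

\bibitem{DJ} A.-C. Davis and R. Jeannerot, ``Scattering off an SO(10) cosmic string,'' arXiv:hep-ph/9409302.

\bibitem{JR} R. Jackiw and P. Rossi, Nucl. Phys. B {\bf 190}, 681 (1981); E. J. Weinberg, Phys. Rev. D {\bf 24}, 2669 (1981).

\bibitem{DD} A.-C. Davis and S. C. Davis, Phys. Rev. D {\bf 55}, 1879 (1997); S. C. Davis, ``Destruction of fermion zero modes on cosmic strings,'' arXiv:hep-ph/9901417.

\bibitem{HL} C. P. Herzog and D. Lloyd-Jones, ``Defect conformal field theories with free-in-the-bulk fermions,'' arXiv:2610.14176.

\bibitem{Copetti} C. Copetti, ``When symmetries twist: anomaly inflow on monodromy defects,'' arXiv:2605.16482.

\bibitem{LLN} K. T. Law, P. A. Lee and T. K. Ng, Phys. Rev. Lett. {\bf 103}, 237001 (2009).

\bibitem{WE} E. P. Wigner and L. Eisenbud, Phys. Rev. {\bf 72}, 29 (1947); A. M. Lane and R. G. Thomas, Rev. Mod. Phys. {\bf 30}, 257 (1958).

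\bibitem{APS} M. F. Atiyah, V. K. Patodi and I. M. Singer, Math. Proc. Cambridge Philos. Soc. {\bf 77}, 43 (1975).

\bibitem{Watson} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed. (Cambridge University Press, 1944), Chap.~III.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed. (Springer, 1976), Secs.~IV.5 and V.4.

\end{thebibliography}

\end{document}
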